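\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,euscript}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\I}{{\mathcal I}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\B}{{\EuScript B}}
\newcommand{\M}{{\EuScript M}}
\newcommand{\E}{{\EuScript E}}
\newcommand{\scP}{{\EuScript P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\gbar}{\bar{\mathfrak g}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
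\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fw}{{\mathfrak w}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Kbar}{\bar K}
\newcommand{\Lhat}{\hat L}
\newcommand{\lam}{\lambda}
\newcommand{\di}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\def\BB/{B\"acklund}
\def\BT/{B\"acklund transformation}
\def\MA/{Monge-Amp\`ere}
\newenvironment{ex}{\begin{trivlist}\item[]{\it Example:}}{\end{trivlist}}
\newenvironment{contex}{\begin{trivlist}\item[]{\it Example (cont'd):}}{\end{trivlist}}

\begin{document}
\title[Where the parameter comes from]{B\"acklund Transformations: Where the Parameter Comes From}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single \BT/ between hyperbolic \MA/ systems generates its own spectral parameter. Suppose that the systems are analytic and not Darboux semi-integrable, and that the transformation is not holonomic, not linear in either direction, and not a symmetry reduction. Then it determines an affine Lie algebra of type $A_1^{(1)}$ or $A_2^{(2)}$, and both systems have a Lax pair, in $\fsl_2$ or $\fsl_3$ respectively, with a nonremovable parameter. In the first case the transformation belongs to a one-parameter family of \BT/s between the same two systems.
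\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The familiar \BT/s of soliton theory come in families, and much of their usefulness is due to the parameter, which is the spectral parameter of a Lax pair. Yet the geometric definition of a \BT/ does not mention a parameter. In this paper we show that for hyperbolic \MA/ equations, apart from certain elementary constructions, one transformation already determines a spectral parameter.

\begin{ex}
The equations
\begin{equation}\label{SG}
z_x-\bar z_x=\sin(z+\bar z),\qquad z_y+\bar z_y=\sin(z-\bar z)
\end{equation}
relate two solutions of the sine-Gordon equation $z_{xy}=\frac12\sin 2z$. Lie's symmetry $(x,y)\mapsto(\lam x,\lam^{-1}y)$ turns \eqref{SG} into a one-parameter family. However, this cannot be the general mechanism. Clelland and Ivey \cite{CI1} proved that no symmetry of the \MA/ system for surfaces with $K=-1$ accounts for the parameter in \BB/'s original transformation.
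\end{ex}

We use the definitions of \cite{C,CI1}. All objects are holomorphic, so that real-analytic ones are included by complexification, and all statements are local, near a generic point.

A {\em hyperbolic \MA/ system} $\I$ on a 5-manifold $\M$ is generated by a contact form $\theta$ and two decomposable 2-forms whose sum is $d\theta$ modulo $\theta$. Equivalently, it is a splitting of $\ker\theta$ into two $d\theta$-orthogonal {\em characteristic plane fields}. It is {\em Darboux semi-integrable} if, on some prolongation, one of the characteristic systems has two independent first integrals.

A {\em \BT/} between $(\M_1,\I_1)$ and $(\M_2,\I_2)$ is a 6-dimensional submanifold $\B\subset\M_1\times\M_2$ with two properties. First, the projections $\pi_1,\pi_2$ are submersions, and each contact form is nonzero on the fibers of the other projection. Second, the 2-forms of $\I_1$, the 2-forms of $\I_2$, and the pair $d\theta_1,d\theta_2$ all have the same span modulo $\theta_1,\theta_2$. A {\em parametric} \BT/ is a 7-dimensional submanifold $\scP\subset\M_1\times\M_2\times\C$ whose slices are \BT/s. It is {\em genuinely} parametric if it is immersed in $\M_1\times\M_2$.

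A {\em Lax pair} for $\I$ is a matrix-valued 1-form $A_\lam$ on $\M$, depending holomorphically on $\lam$, such that the entries of $dA_\lam+A_\lam\wedge A_\lam$ lie in $\I$. The parameter is {\em nonremovable} if no $\lam$-dependent gauge transformation makes $A_\lam$ independent of $\lam$ modulo $\theta$.

\begin{defn}
A \BT/ is {\em elementary} if it has at least one of the following properties.
\begin{enumerate}
\item[(a)] It is {\em holonomic} \cite{C}: the fibers of $\pi_1$ and $\pi_2$ span an integrable plane field. Then $\B$ is the fiber product of $\M_1$ and $\M_2$ over a common quotient.
\item[(b)] It is {\em linear in one direction}: for $i=1$ or $i=2$, the system $\{\theta_1,\theta_2\}$ is spanned by $\theta_i$ and a form $du-\alpha-u\beta$, where $\alpha,\beta$ are 1-forms on $\M_i$. Then solutions of $\I_i$ are transformed by quadratures.
\item[(c)] It is a {\em symmetry reduction} \cite{AF}: there is a manifold $\E$ with two plane fields, and finite-dimensional Lie algebras $\fk_1,\fk_2$ of symmetries with a common subalgebra $\fk$, acting freely, such that $\B=\E/\fk$ and $\M_i=\E/\fk_i$ with the induced characteristic planes.
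\end{enumerate}
\end{defn}

\begin{thm}\label{main}
Let $\B$ be a \BT/ between hyperbolic \MA/ systems $\I_1$ and $\I_2$, where $\I_1$ is not Darboux semi-integrable. If $\B$ is not elementary, then it determines an affine Lie algebra of type $A_1^{(1)}$ or $A_2^{(2)}$, and the following hold.
\begin{enumerate}
\item Each of $\I_1,\I_2$ has a Lax pair with a nonremovable parameter. It takes values in $\fsl_2$ for type $A_1^{(1)}$, and in $\fsl_3$ for type $A_2^{(2)}$.
\item For type $A_1^{(1)}$, $\B$ is a slice of a genuinely parametric \BT/ between $\I_1$ and $\I_2$.
\end{enumerate}
\end{thm}

The family in (2) has a simple infinitesimal description. Varying the parameter corresponds to the Lie bracket of the two vector fields tangent to the fibers of $\pi_1$ and $\pi_2$. For these families, this proves the orthogonality of the $B$- and $D$-vectors which Clelland and Ivey observed in examples and asked about at the end of \cite{CI1}; see Corollary \ref{BD}.

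The problem of determining all \BT/s goes back to Goursat \cite{Go}. Clelland \cite{C} classified the homogeneous ones, and Clelland and Ivey treated transformations to the wave equation \cite{CI2} and transformations of sine-Gordon type \cite{CI3}. Hu bounded the generality of generic transformations \cite{H1} and found obstructions for Euler-Lagrange systems \cite{H2}. Anderson and Fels \cite{AF} developed construction (c) and applied it to Darboux integrable systems. The generation of families by symmetries is studied in \cite{IK,CI1}. The passage from a Lax pair with parameter to \BT/s is well understood, by dressing \cite{TU} or by Hecke modification of bundles on a curve \cite{LOZ}, and \S\ref{paramsec} uses these ideas. Theorem \ref{main} goes in the opposite direction. It assumes no parameter, symmetry, variational structure or special form of the equations.

The proof proceeds as follows.
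\begin{itemize}
\item In \S\ref{algsec} we attach to $\B$ a Lie algebra with three filtrations, one for each family of characteristics and one for the transformation itself. It is a relative of the algebras of Wahlquist and Estabrook \cite{WE} and of Igonin \cite{Ig}.
\item In \S\ref{growthsec} we compare the three filtrations. This gives a bound on growth, and a theorem on ideals which is modelled on Margulis' normal subgroup theorem for lattices in products.
\item In \S\ref{gradedsec} and \S\ref{loopsec} we identify the algebra, using Mathieu's classification \cite{Ma} of simple graded Lie algebras of finite growth.
\item In \S\ref{curvesec} we construct an algebraic curve which carries the Lax pair, and in \S\ref{paramsec} we move the transformation along this curve.
\end{itemize}

\section{The Lie algebra of a B\"acklund transformation}\label{algsec}
Let $X_i$ be a nonvanishing vector field tangent to the fibers of $\pi_i$, and let $H_0=\langle X_1,X_2\rangle$. The distribution $\theta_1=\theta_2=0$ splits into plane fields $H_+$ and $H_-$, which project to the characteristic planes of both systems. We have
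\begin{equation}\label{planes}
T\B=H_+\oplus H_-\oplus H_0,\quad [H_+,H_-]\subset H_++H_-,\quad [X_i,H_\pm]\subset H_\pm+\langle X_i\rangle,
\end{equation}
and
\begin{equation}\label{open}
[H_+,H_+],\ [H_-,H_-],\ X_1,\ X_2\ \text{ give four distinct lines modulo } H_++H_-.
\end{equation}
Conversely, \eqref{planes} and \eqref{open} define a \BT/ between the leaf spaces of $X_1$ and $X_2$.

Choose a frame of each $H_j$, and let $K$ be the field of meromorphic functions on $\B$. Unless we say otherwise, subspaces, subalgebras and ideals are $K$-subspaces, and dimensions are taken over $K$. We write $\Kbar$ for the algebraic closure, and $\fw$ for the Lie algebra of formal vector fields in one variable.

Consider the ring generated by $K$ and the six frame fields, with relations $\xi k-k\xi=\xi(k)$ for $k\in K$, and $\xi\xi'-\xi'\xi=[\xi,\xi']$ whenever $\xi,\xi'$ lie in {\em different} planes $H_j$. Here the bracket is expanded in the frame. Regard these relations as rules which move functions to the left and sort the frame fields by planes. All overlaps are resolved by the Leibniz rule and the Jacobi identity for vector fields; by \eqref{planes}, the Jacobi identity for fields from three different planes involves only brackets between different planes. By the diamond lemma \cite{Be}, the products $w_0w_+w_-$, where $w_j$ is a word in the frame of $H_j$, form a basis of the ring.

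Let $\A$ be the span of the iterated commutators of the frame fields in this ring. Let $\F_j$ be the subalgebra generated by $H_j$, and $\F_j(k)$ the span of its commutators of length at most $k$. Then $\F_j$ is freely generated by the frame of $H_j$, and induction on length gives
\begin{equation}\label{split}
\A=\F_+\oplus\F_-\oplus\F_0,\qquad [\F_i(k),\F_j(l)]\subset\F_i(k)+\F_j(l)\quad(i\ne j).
\end{equation}
Each $a\in\A$ acts on $K$ as a vector field $v_a$, its {\em anchor}. The kernel $\Gamma$ of the anchor is an ideal of codimension six, on which the bracket is $K$-bilinear.

\subsection*{Filtrations}
For $j\in\{+,-,0\}$, let $\A_j^0$ be the sum of the two $\F_i$ with $i\ne j$. Following Weisfeiler \cite{We}, for $k\ge0$ we set
$$\A_j^{-k}=\A_j^0+\F_j(k),\qquad \A_j^{k+1}=\{a\in\A_j^k:\ [H_j,a]\subset\A_j^k\}.$$
Then $[\A_j^k,\A_j^l]\subset\A_j^{k+l}$, the successive quotients are finite-dimensional, and $\A_j^1\subset\Gamma$. The {\em $j$-order} of $a$ is the largest $k$ with $a\in\A_j^k$. The elements of infinite $j$-order form an ideal $N_j\subset\Gamma$ of $\A$.

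Let $\Gamma^k=\Gamma\cap\A_0^k$, and let $\g=\bigoplus\g_k$ be the associated graded Lie algebra. For $N\subset\Gamma$, we write $\gr N\subset\g$ for the span of the leading terms of $N$. By \eqref{open} we have $\A=\Gamma+\A_0^0$. Hence:
\begin{itemize}
\item The negative part $\g_-$ is free on the classes $f_1,f_2$ of $X_1,X_2$.
\item $\g$ is {\em transitive}: no nonzero element of degree $\ge0$ commutes with $\g_{-1}$.
\item By \eqref{planes}, $\fp_i=\A_0^0+KX_i$ is a subalgebra. Thus $\g_0$ acts diagonally, $[h,f_i]=-\alpha_i(h)f_i$.
\end{itemize}
Let $\fr$ be the largest graded ideal contained in $\g_{\le-2}$, and let $\gbar=\g/\fr$. Every nonzero graded ideal of $\gbar$ meets $\g_{-1}$.

\begin{prop}\label{elem}
If the positive part $\g_+$ is finite-dimensional, then $\B$ is a symmetry reduction. If $\B$ is not linear in either direction, then there are $e_1,e_2\in\g_1$ such that $h_i=[e_i,f_i]$ satisfies $\alpha_i(h_i)=2$.
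\end{prop}
\begin{proof}
Suppose that $\fj\subset\Gamma^0$ is an ideal of finite codimension in $\fp_i$. Near a generic point, $\A_0^0/\fj\subset\fp_i/\fj$ are transitive Lie algebroids. So they are the invariant vector fields on local principal bundles $\E\subset\E_i$ over $\B$, with structure algebras $\fk\subset\fk_i$ (see \cite{Mac}). The invariant field $X_i$ is transverse to the hypersurface $\E$. Thus $\E\cong\E_i/X_i$, which is a principal $\fk_i$-bundle over $\M_i$. By \eqref{planes} the lifts of $H_\pm$ descend along $X_i$, so they are $\fk_i$-invariant on $\E$. If $\g_+$ is finite-dimensional, we may take $\fj=N_0$ for both values of $i$, and the first statement follows.

Now let $\fj$ be the largest ideal of $\fq_i=\fp_i\cap\Gamma$ contained in $\Gamma^0$. It is an ideal of $\fp_i$, because $\A_0^0$ normalizes both $\fq_i$ and $\Gamma^0$. Since $\Gamma^0$ has codimension one in $\fq_i$, the quotient $\fq_i/\fj$ is a transitive subalgebra of $\fw$. If its dimension is at most two, the construction above shows that $\B\to\M_i$ is associated to a connection for a group of affine motions of the line, and so $\B$ is linear in this direction. Otherwise $\fq_i/\fj$ contains fields vanishing to orders exactly one and exactly two. Their bracket vanishes to order exactly two, and it comes from $[\Gamma^0,\Gamma^0]\subset\Gamma^1$. A multiple of its leading term is $e_i$.
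\end{proof}

From now on we assume the hypotheses of Theorem \ref{main}. In particular, $\g_+$ is infinite-dimensional and the $e_i$ exist.

\section{Ideals and growth}\label{growthsec}

\begin{lem}\label{codim}
Let $N\subset\Gamma$ be an ideal of $\A$. If $\A_j^0+N$ has finite codimension, then $\F_j$ is finite-dimensional modulo $N$. This is the case whenever $N$ contains an element of finite $j$-order $\ge-1$.
\end{lem}
\begin{proof}
Choose $k\ge1$ with $\A=\A_j^{-k}+N$. Then choose $l$ so that $V=\F_j(k)+\sum_{i\ne j}\F_i(l)+N$ contains $\F_j(k+1)$. By \eqref{split}, $[H_j,V]\subset V$, so $\F_j\subset V$.

For the last statement, bracketing with $H_j$ produces an element of $N$ of order $-1$. Then $\A_j^{-1}+N$ has dimension at most one over the subalgebra $\A_j^0+N$, which normalizes it. So it is a subalgebra. It contains the generators, and therefore equals $\A$.
\end{proof}

The hypothesis on Darboux semi-integrability is used only in the next lemma.

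\begin{lem}\label{darboux}
$\F_\mp$ is infinite-dimensional modulo $N_\pm$.
\end{lem}
\begin{proof}
Use frames of $H_\pm$ which project to $\M_1$, and let $\xi_1,\xi_2$ be the frame of $H_+$. The jets of characteristics tangent to $H_+$ have coordinates $r_1,r_2,\dots$, with total derivative $D=\xi_1+r_1\xi_2+\sum r_{k+1}\di/\di r_k$. For $a\in\F_-$, let $a_i$ be the $\F_-$-component of $[a,\xi_i]$. Each $a\in H_-$ has a lift $\hat a$, with $\hat a(r_k)\in K[r_1,\dots,r_k]$, which is determined recursively by
\begin{equation}\label{lift}
[\hat a,D]\equiv\hat a_1+r_1\hat a_2\mod D.
\end{equation}
These lifts give the derivatives of the $r_k$ along the other characteristics of a solution. So their common first integrals are first integrals of a characteristic system.

Since $\F_-$ is free, the lift extends to a homomorphism on $\F_-$, and \eqref{lift} persists by the Jacobi identity. If $a\in\F_-\cap N_+$, then $v_a=0$ and $[a,\xi_i]=a_i\in\F_-\cap N_+$. Hence \eqref{lift} gives $\hat a(r_k)=0$, by induction on $k$. So if $\F_-$ were finite-dimensional modulo $N_+$, the lifts of $H_-$ would generate a distribution on $\M_1\times\{(r_1,\dots,r_k)\}$ whose rank is bounded independently of $k$. For large $k$ it would have two first integrals. The other case is symmetric.
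\end{proof}

\begin{lem}\label{approx}
For every $l\ge0$, the subspace $\F_\pm+\A_0^l$ has codimension at most one in $\A_0^0$.
\end{lem}
\begin{proof}
The space $V=\F_++\A_0^l$ is a subalgebra which normalizes $V+H_-$. If $V\cap H_-\ne0$, then $V+H_-$ is a subalgebra, so it equals $\A_0^0$ and we are done. Otherwise $\F_+\cap\A_0^l=(\F_++H_-)\cap\A_0^l$ is stable under $H_-$, and so lies in $N_-$. It has finite codimension in $\F_+$, contrary to Lemma \ref{darboux}.
\end{proof}

We will use the following case of Tanaka's finiteness criterion \cite[\S11]{Ta}.
\begin{itemize}
\item[(T)] Suppose that a transitive graded Lie algebra has a finite-dimensional negative part, generated by elements $f_1,f_2$ of degree $-1$ with $[f_1,f_2]\ne0$, and that its degree zero part is diagonal. Then it is finite-dimensional.
\end{itemize}
The criterion applies because the degree zero elements which kill $[f_1,f_2]$ are traceless and diagonal, and this matrix algebra has zero first prolongation.

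\begin{prop}\label{normal}
For all $i\ne j$, $\F_j$ is infinite-dimensional modulo $N_i$. Moreover, every ideal $N\subset\Gamma$ of $\A$ with $[f_1,f_2]\in\gr N$ has finite codimension.
\end{prop}
\begin{proof}
For $j=\pm$ the first statement follows from Lemmas \ref{darboux} and \ref{approx}, since $\g_+$ is infinite-dimensional. Those lemmas and Lemma \ref{codim} also show that $\F_0\cap N_-\subset N_+$ and $\F_0\cap N_+\subset N_-$. Hence both intersections equal the ideal
$$R=N_+\cap N_-\subset\F_0.$$
The anchor is injective on $H_0$, so $\gr R\subset\fr$. If $R$ had finite codimension in $\F_0$, then (T), applied to $\g/\gr R$, would give $[f_1,f_2]\in\gr R$. Then $[X_1,X_2]\in H_0+R$, and taking anchors shows that $\B$ is holonomic. This proves the first statement.

If $[f_1,f_2]\in\gr N$, then $\gr N\supset\g_{\le-2}$. By Lemma \ref{codim}, $N\cap\F_0$ has finite codimension in $\F_0$. So it is contained in neither $N_+$ nor $N_-$. By Lemma \ref{codim} again, $\F_+$ and $\F_-$ are finite-dimensional modulo $N$.
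\end{proof}

The next proposition is the main step. It uses all three filtrations at once.

\begin{prop}\label{growth}
The dimension of $\gbar_l$ is $O(|l|)$.
\end{prop}
\begin{proof}
The space $\F_-\cap\A_+^1$ has finite codimension in $\F_-$, so it contains an element of finite $0$-order. Bracketing with $H_0$ preserves $\A_+^1$. We thus obtain $\eta\in\A_+^1$ of $0$-order exactly zero, with leading term $h\ne0$ in $\g_0$. By \eqref{split}, $\eta\in\F_-(c)$ for some $c$. Let $r=\dim\A_-^0/\A_-^c$.

Fix $l\ne0$ and a nonzero eigenvalue $\nu$ of $\ad h$ on $\g_l$. The space
$$Y=\Gamma\cap\A_-^0\cap\A_+^{-k}\cap\A_0^l$$
is finite-dimensional. For large $k$ its image in $\g_l$ has codimension at most six. For $l<0$ this holds because $Y\supset\Gamma\cap\F_0(-l)$, and for $l>0$ it follows from Lemma \ref{approx}. Let $Y_2\subset Y$ be the preimage of the $\nu$-eigenspace, and let $Y_1=Y\cap\A_0^{l+1}$.

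The operator $\ad\eta-\nu$ maps $Y_2\cap\A_-^c$ into $Y_1$. It is injective modulo $N_+$, because $\ad\eta$ raises the $+$-order. So the images of $Y_2$ and $Y_1$ in $\A/N_+$ differ in dimension by at most $r$. By Lemma \ref{codim} and Proposition \ref{normal} we have $\gr N_+\subset\fr$. Therefore $\nu$ has multiplicity at most $r+6$ on $\gbar_l$.

There are at most $|l|+1$ eigenvalues on $\gbar_l$, so it remains to consider the eigenvalue zero. The pair $\ad f_1,\ad f_2$ embeds $\gbar_l$ in $\gbar_{l-1}\oplus\gbar_{l-1}$ for $l>0$, and maps $\gbar_{l+1}\oplus\gbar_{l+1}$ onto $\gbar_l$ for $l<-1$. At most one $f_i$ commutes with $h$. Hence the multiplicity of zero increases by a bounded amount at each step.
\end{proof}

\section{The graded algebra}\label{gradedsec}
In this section we extend the scalars of $\g$ to $\Kbar$. We use the standard Lie polynomial
$$S(x_1,x_2,x_3,x_4;y)=\sum_\sigma\operatorname{sgn}(\sigma)\,\ad x_{\sigma(1)}\cdots\ad x_{\sigma(4)}\,y.$$
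It vanishes on vector fields in one variable, since an alternating expression in four fields needs at least six derivatives and only four are present. The span $S(\mathfrak a)$ of its values on a Lie algebra $\mathfrak a$ is preserved by all derivations. If $x_{ij}=\ad[x_i,x_j]$ and braces denote anticommutators, then
\begin{equation}\label{anti}
S(x_1,x_2,x_3,x_4;y)=\big(\{x_{12},x_{34}\}-\{x_{13},x_{24}\}+\{x_{14},x_{23}\}\big)y.
\end{equation}
Let $e,h,f$ be an $\fsl_2$-triple, and let $\Omega=h^2+2ef+2fe$ act by the adjoint representation. For any $x$, and any $y$ in the span of the triple, \eqref{anti} gives
\begin{equation}\label{casimir}
S(x,e,h,f;y)=(8-\Omega)[y,x].
\end{equation}

\begin{lem}\label{line}
Suppose that a graded ideal $\fj$ of $\gbar$ meets $\g_{-1}$ in a line. After renumbering, one of the following holds:
\begin{enumerate}
\item[(i)] $\fj$ contains neither $f_i$, the algebra $\g_0$ consists of scalars, and $\fj\subset\gbar_-$;
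\item[(ii)] $f_1\in\fj$, the algebra $\g_0$ consists of all diagonal matrices, and $e_1$ may be chosen so that $e_1,h_1,f_1$ is an $\fsl_2$-triple with $[e_1,f_2]=[h_1,f_2]=0$.
\end{enumerate}
In both cases, every homomorphism $\gbar\to\fw$ has finite-dimensional image.
\end{lem}
\begin{proof}
The line is $\g_0$-stable, and $\fj_0$ maps $\g_{-1}$ into it. If it contains neither $f_i$, then $\g_0$ is scalar and $\fj_0=0$, which gives (i). If it contains $f_1$, then $h_1\in\fj_0$ and $\alpha_2(h_1)=0$. So $h_1,h_2$ are independent, and replacing $e_1$ by its component of weight $\alpha_1$ gives (ii).

In both cases $e_1,h_1,f_1$ is an $\fsl_2$-triple in $\g$. There is also an $x\in\g_{-1}$, independent of $f_1$, which is killed by $e_1$ and has weight $-2$ or $0$. Then $\Omega x=0$, and \eqref{casimir} shows that $[f_1,f_2]\in S(\g)$.

In both cases $\g_0$ also contains the grading element. The eigenspaces of a lift of this element identify the completion of $\Gamma$ with that of $\g$. So $\gr S(\Gamma)=S(\g)$. By Proposition \ref{normal}, $S(\Gamma)$ has finite codimension, and hence so does $S(\g)$. Every homomorphism to $\fw$ kills $S(\g)$.
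\end{proof}

Mathieu's theorem \cite{Ma} concerns a nonabelian $\mathbb Z$-graded Lie algebra over an algebraically closed field of characteristic zero, which has polynomial growth and no proper nonzero graded ideal. It states that such an algebra is finite-dimensional, of Cartan type, the Witt algebra of Laurent polynomial vector fields, or a (possibly twisted) loop algebra. In the first two cases the grading is bounded on at least one side.

\begin{prop}\label{affine}
$\gbar$ has a unique minimal graded ideal $\fl$. It contains $\g_{\pm1}$, and its centralizer is zero. It is the loop algebra of type $A_1^{(1)}$ or $A_2^{(2)}$ in its principal grading, and $f_1,f_2$ are its negative Chevalley generators.
\end{prop}
\begin{proof}
Suppose first that $\gbar_{-2}=0$. The codimension one subalgebras $\g_{\ge0}+\Kbar f_i$ define two homomorphisms to $\fw$. Their kernels meet $\g_{-1}$ in the lines $\Kbar f_i$, and have zero intersection. Then Lemma \ref{line} makes $\gbar$ finite-dimensional, a contradiction. So $\gbar_{-2}\ne0$, and any two nonzero graded ideals intersect. Since each of them meets $\g_{-1}$, there is a unique minimal one, $\fl$.

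We claim that $\fl_+$ is infinite-dimensional. If $\fl\supset\g_{-1}$, this follows from transitivity. Otherwise $\g_{\ge0}+\fl$ has codimension one and defines a homomorphism $\chi:\gbar\to\fw$, of finite rank by Lemma \ref{line}. In case (i), $\chi$ is injective on $\g_+$, which is impossible. In case (ii), suppose that $\fl_+$ is finite-dimensional, and take $x\ne0$ in $\g_l$ with $l$ large. Then $x$ commutes with $h_1$ and $e_1$, which lie in $\fl$. Since $h_1$ has no negative eigenvalue on $\g_{\ge0}$, each $(\ad f_2)^kx$ with $k<l$ commutes with $f_1$. So $h=(\ad f_2)^lx$ is nonzero. It commutes with $e_1$, so $\alpha_1(h)=0$ and $\alpha_2(h)\ne0$. Thus $\chi(x)$ vanishes to order exactly $l+1$. As $l$ is arbitrary, this is a contradiction, and the claim follows. In particular $\fl_0\ne0$.

Next we show that $\fl$ has no proper nonzero graded ideal. A graded ideal of $\fl$ which contains some $h\ne0$ of degree zero contains all eigenvectors of $\ad h$ in $\gbar$ with nonzero eigenvalue. The subalgebra they generate is an ideal of $\gbar$, so it is $\fl$. This also shows that $\fl$ is nonabelian, and hence that its centralizer is zero. It remains to show that the sum $\fm$ of the graded ideals of $\fl$ with zero component in degree zero vanishes.

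The ideal $\fm$ is stable under $\g_{-1}$. This is clear if $\g_{-1}\subset\fl$. In case (ii) it suffices to show that $[f_2,\fm_1]=0$, since $\fm+[f_2,\fm]$ is an ideal of $\fl$. Suppose that $x\in\fm_1$ and $[f_2,x]\ne0$. Then $[f_2,x]$ is a multiple of $h_1$, and $[x,f_1]=0$. So $[x,[f_2,f_1]]\in\fm$ is a nonzero multiple of $f_1$, and $h_1=[e_1,f_1]\in\fm$, which is absurd.

By transitivity, $\fm\subset\gbar_-$. For homogeneous $x\in\gbar$, the image of $[x,\fm]$ in $\fl/\fm$ is therefore a graded ideal whose degrees are bounded above. It is proper, since $\fl_+$ is infinite-dimensional, and so it is zero. Thus $\fm$ is an ideal of $\gbar$, and $\fm=0$.

By Proposition \ref{growth}, Mathieu's theorem applies to $\fl$. By (T), $\fl_-$ is infinite-dimensional, which excludes the first two cases. If $\fl$ were the Witt algebra, all of whose derivations are inner, then $\gbar=\fl$ would have one-dimensional components. So $\fl$ is a loop algebra, with centroid $\Kbar[t^{\pm1}]$, where $t$ has some degree $m>0$. Since $\fl_0$ is abelian, $m>1$. A derivation of degree $\pm1$ must then kill $t$, so it is inner. Thus $\g_{\pm1}\subset\fl$.

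By \cite[Chapter 8]{K}, the grading assigns nonnegative degrees to the positive Chevalley generators of an affine algebra. These degrees are positive because $\fl_0$ is abelian. Since $\fl_-$ is generated by two elements of degree $-1$, there are two generators, each of degree one. The affine Cartan matrices of size two are $A_1^{(1)}$ and $A_2^{(2)}$. Finally, $\fl_0$ has distinct weights on the two negative generators, so these are multiples of $f_1$ and $f_2$.
\end{proof}

We call this the {\em type} of $\B$. From now on $e_1,e_2$ denote the positive Chevalley generators. They are weight vectors in $\g_1$, so they and $\fl$ are defined over $K$.

\begin{contex}
Linearizing \eqref{SG} in $z$ and in $\bar z$ shows that $H_\pm$ act on $X_1$ and $X_2$ by opposite scalars, so $\alpha_1+\alpha_2=0$. In each direction \eqref{SG} is a Riccati system with holonomy $\fsl_2$, so the $e_i$ exist. The Cartan matrix is therefore $\left(\begin{smallmatrix}2&-2\\-2&2\end{smallmatrix}\right)$, and the type is $A_1^{(1)}$.
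\end{contex}

\section{The loop algebra}\label{loopsec}
We now pass from $\g$ back to $\A$. Let $\hat\Gamma=\varprojlim\Gamma/\Gamma^k$, and let $\Lhat=\fl_-\oplus\prod_{k\ge0}\fl_k$. The latter is a central simple Lie algebra over $K((t))$, of dimension $n=3$ or $n=8$. We identify it with its inner derivations.

\begin{prop}\label{action}
There is a $K$-linear action $\rho$ of $\A$ on $\Lhat$ by continuous derivations, in which $a$ acts on scalars by $v_a$. It respects the filtrations, and it induces the action of $\g$ on $\fl$. Moreover, $\rho(a)t\in tK[[t]]$ for all $a$.
\end{prop}
\begin{proof}
Let $h$ span $\fl_0$. It acts trivially on $\gbar/\fl$. For type $A_1^{(1)}$, its weights on $\gbar$ are $0,\pm\alpha_1$, and $\alpha_2=-\alpha_1$. For type $A_2^{(2)}$, after renumbering, they are $0,\pm\alpha_1,\pm2\alpha_1$, and $\alpha_2=-2\alpha_1$. Lift $h$ to $\Gamma^0$. The closure $\hat\fq_i$ of $\fq_i=\fp_i\cap\Gamma$ is the sum of finitely many generalized weight spaces $\hat\fq_i^{\,\nu}$ for this lift.

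Choose $\tilde f_i\in\hat\fq_i^{\,-\alpha_i}$ with leading term $f_i$. The space $\gr\fq_i$ is a sum of finite-dimensional modules for $e_i,h_i,f_i$. Hence $(\ad\tilde f_i)^2:\hat\fq_i^{\,\alpha_i}\to\hat\fq_i^{\,-\alpha_i}$ is bijective. Define $\tilde e_i$ by $(\ad\tilde f_i)^2\tilde e_i=-2\tilde f_i$, and set $\tilde h_i=[\tilde e_i,\tilde f_i]$. The element $[\tilde h_i,\tilde e_i]-2\tilde e_i$ commutes with $\tilde f_i$, so it vanishes, and we have an $\fsl_2$-triple.

Since $\tilde e_i$ and $\tilde f_i$ act nilpotently on $\hat\fq_i$, the element $\tilde h_i$ acts semisimply. It therefore acts on $\hat\fq_i^{\,\nu}$ as the scalar $\nu(h_i)$. The algebra $\hat\Gamma^0$ has zero center, because a derivation of $\fl$ which kills $\fl_+$ is zero. So $\tilde h_1$ and $\tilde h_2$ are multiples of a single lift $\tilde h$ of $h$. The brackets $[\tilde e_i,\tilde f_j]$ for $i\ne j$, and the Serre elements in $\tilde e_1,\tilde e_2$, have weights which do not occur. So they vanish.

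By the Gabber--Kac theorem \cite[Theorem 9.11]{K}, we have verified a set of defining relations for the preimage $J=\g_-\oplus\fl_0\oplus\fl_+$ of $\fl$ in $\g$. So the completion $\hat J$ embeds in $\hat\Gamma$, compatibly with leading terms. Now $\hat\Gamma$ is the sum of $\hat J$ and the centralizer of $\tilde h$, and $\hat J$ is topologically generated by eigenvectors with nonzero eigenvalues. Hence $\hat J$ is an ideal. It is topologically perfect, so it is preserved by $\A$.

The kernel of $\hat J\to\Lhat$ is $\fr$. For $a\in\A$, the map $\fr\to\Lhat$ induced by $\ad a$ is $K$-linear and $\hat J$-equivariant. Its image is an ideal of countable dimension in the simple algebra $\Lhat$, which has uncountable dimension. So the image is zero, and $\A$ acts on $\Lhat$. Finally, the generators of $\A$ lower degrees by at most one, while $t$ has degree $m>1$. This gives the last statement.
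\end{proof}

\begin{prop}\label{kernel}
The ideal $N'=\rho^{-1}(\Lhat)$ has finite codimension in $\A$. Moreover, $\ker\rho=R\oplus N_0$ and $\gr R=\fr$.
\end{prop}
\begin{proof}
If $\gbar=\fl$, then $\hat\Gamma=\hat J$ and $N'=\Gamma$. Otherwise some $x\in\gbar$ has $x(t)\ne0$, and \eqref{anti} gives
$$S(x,e_1,th_1,f_1;e_1)-t\,S(x,e_1,h_1,f_1;e_1)=-8x(t)e_1\ne0.$$
So $S(\g)$ meets $\g_{-1}$, and $S(\Gamma)$ has finite codimension by Proposition \ref{normal}. Since $\Gamma/N'$ embeds in $K((t))\di_t$, we have $S(\Gamma)\subset N'$. This proves the first statement. It follows that the closure of $N'$ is the kernel of $\hat\Gamma\to K((t))\di_t$, and so contains $\hat J$.

The centralizer of $\fl$ is zero, so $\gr\ker\rho\subset\fr$ and $\ker\rho\cap\A_0^0=N_0$. As an ideal of $\g_-$, $\fr$ is generated by the Serre elements $y_i=(\ad f_i)^{1-\alpha_j(h_i)}f_j$. Each $y_i$ is a highest weight vector of negative weight for $e_i,h_i,f_i$. So it generates an infinite-dimensional irreducible module $V_i\subset J$.

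On $N'/\ker\rho\subset\Lhat$, the operators $\ad N'$ generate a ring of $n\times n$ matrices, which satisfies the Amitsur--Levitzki identity. By continuity, the values of this identity on the ring generated by $\ad\hat J$ map $\hat J$ into the closure of $\ker\rho$. By Jacobson's density theorem, they do not all vanish on $V_i$. So $V_i$ lies in that closure, and $y_i\in\gr\ker\rho$.

Choose elements of $\ker\rho$ with leading terms $y_1,y_2$. They lie in some $V=\F_0+\F_+(k)+\F_-(k)$. This space is $\F_0$-stable, so $\gr(V\cap\ker\rho)=\fr$. Hence $\gr(\F_0\cap\ker\rho)$ has finite codimension in $\fr$. Since $\F_\pm$ are infinite-dimensional modulo $\ker\rho$, Lemma \ref{codim} gives $\F_0\cap\ker\rho\subset R$. Thus the ideal $\gr R$ meets both $V_i$, and so $\gr R=\fr$.

An element of $R$ commutes with $\Gamma^k$ for large $k$, because $R\cap\A_0^0=0$. So $R\subset\ker\rho$. Any element of $\ker\rho$ can now be reduced modulo $R$ to an element of $\ker\rho\cap\A_0^0=N_0$.
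\end{proof}

From now on $\F_j$ and $H_j$ denote their images under $\rho$. The sum $\F_0\oplus(\F_++\F_-)$ is still direct. Every nonzero element of $\F_0$ has a leading term in $\fl_-$, and every homogeneous element of $\fl_-$ occurs in this way.

\section{The spectral curve}\label{curvesec}
Define
$$\Lambda=\F_0\cap\Lhat,\qquad \Lambda_\pm=(\F_0+H_\pm)\cap\Lhat,\qquad G_\pm=(\F_0+\F_\pm)\cap\Lhat.$$
All three are modules over the Lie algebra $\Lambda$. By Proposition \ref{kernel}, the leading terms of $\Lambda$ span a subspace of finite codimension in $\fl_-$. That such a subalgebra determines an algebraic curve is familiar from the theory of the classical Yang--Baxter equation (compare \cite{BG}). We include the argument.

\begin{prop}\label{curve}
There is a smooth projective curve $C$ over $K$, with a rational point $o$, whose function field $Q$ has completion $K((t))$ at $o$, such that $\fs=Q\Lambda$ is a $Q$-form of $\Lhat$. Both $Q$ and $\fs$ are preserved by $\A$.
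\end{prop}
\begin{proof}
Let $\calA$ be the unital $K$-algebra generated by $\ad\Lambda$. Since $\Lambda$ spans $\Lhat$ over $K((t))$, $\calA$ spans the full matrix algebra. So $\calA$ is a prime ring with a polynomial identity, and its center $Z$ lies in $K((t))$. Let $Q$ be the fraction field of $Z$. Posner's theorem \cite{Ro} states that $Q\calA$ is a finite-dimensional central simple $Q$-algebra. It is therefore a $Q$-form of the matrix algebra, and $\fs$ is a $Q$-form of $\Lhat$. Since $\Lambda$ is infinite-dimensional, $Z\ne K$.

Because $Z\Lambda\subset\Lambda$, we have $Z\cap tK[[t]]=0$. Fix a nonconstant $\phi\in Z$; it has a pole of some order $k>0$. Counting leading terms shows that $\Lambda$ is a free $K[\phi]$-module of rank $nk$, and that $K(\phi)\Lambda$ is dense in $\Lhat$. Hence $Z$ is finite over $K[\phi]$, the degree $[Q:K(\phi)]$ is $k$, and $Q$ is dense in $K((t))$. This gives $C$ and $o$. It also shows that $o$ is the only pole of $\phi$, so that the normalization of $Z$ is $\calO(C-o)$.

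The spaces $\Lambda_\pm/\Lambda$ are finite-dimensional $Z$-modules, so $\Lambda_\pm\subset\fs$. Each $a\in\F_0+H_\pm$ maps $\Lambda$ into $\Lambda_\pm$. For $c\in Z$ and $\gamma\in\Lambda$ we have
\begin{equation}\label{leibniz}
a(c)\gamma=a(c\gamma)-c\,a(\gamma)\in\Lambda_\pm.
\end{equation}
So $a$ preserves $Q$ and $\fs$.
\end{proof}

\subsection*{Constancy of the parameter}
We must still show that a coordinate on $C$ can be chosen to be constant along $\B$. Extend scalars to $\Kbar$. For a point $p\in C$ with local coordinate $s$, let $\fs_p$ be the completion of $\fs$. A subset of $\fs_p$ is {\em bounded} if its pole orders are bounded. For $p\ne o$, the closure $U$ of $\Lambda$ in $\fs_p$ is a bounded open subalgebra. We say that $a\in\A$ is {\em tangent} at $p$ if $a(s)\in s\Kbar[[s]]$. All of $\A$ is tangent at $o$.

The first part of the next proof is a simple case of the index formula for formal connections.

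\begin{lem}\label{flat}
Suppose that $a\in\F_0+H_\pm$ is not tangent at $p$. Then $a(s)$ is a unit, and $\fs_p$ has a basis annihilated by $a$. Let $P_a$ be its span over $\Kbar[[s]]$. Then $P_a$ contains every bounded $a$-stable subspace, has no proper open $a$-stable subspace, and is a maximal bounded subalgebra.
\end{lem}
\begin{proof}
If $a\in\F_0$, then $a$ preserves $\Lambda$. Otherwise $\F_0+H_\pm=\F_0+\Kbar a+\Kbar\xi$ for some $\xi$, and each application of $\ad a$ adds at most one new vector $(\ad a)^j\xi$. In either case
\begin{equation}\label{slow}
\dim\,(U+aU+\dots+a^jU)/U\le j+2.
\end{equation}
Let $a(s)$ have order $1-d$, where $d\ge1$. Solving term by term, we find a series $\sigma$ of order $d$ with $a(\sigma)=1$. Then $\fs_p$ has dimension $dn$ over $\Kbar((\sigma))$. Start with a $\Kbar[[\sigma]]$-lattice in $U$, and repeatedly add its image under $a$. By \eqref{slow} we reach a lattice $P$ with $\dim(P+aP)/P\le1$.

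Let $P^j=\{x:\ x,ax,\dots,a^jx\in P\}$, and let $P^{-1}=P+aP$. The operator $a$ embeds $P^j/P^{j+1}$ in $P^{j-1}/P^j$. So these quotients have dimension at most one, and $\sigma P^j\subset P^{j+1}$. If none of them is zero, then $a\sigma-\sigma a=1$ shows that $a\sigma$ acts on the $j$th quotient by $c+j$, for some $c$. So, for large $j$, multiplication by $\sigma$ maps each quotient onto the next. In all cases, $P^\infty=\bigcap P^j$ has rank at least $dn-1$.

The module $P^\infty$ is $a$-stable. Applying $\sum(-\sigma)^ia^i/i!$ to a basis gives a basis annihilated by $a$. As usual for solutions of a linear differential system, these vectors remain independent over $\Kbar((s))$. So $dn-1\le n$, and $d=1$. The vectors annihilated by $a$ thus span a subalgebra of codimension at most one. Codimension one is impossible in $\fsl_3$. In $\fsl_2$, if $a$ kills $e$ and $h$ with $[h,e]=2e\ne0$, it also kills the unique $f$ which completes the triple. This proves the first statement.

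In the resulting basis, $a$ acts as $d/d\sigma$ over its field of constants. So it raises each positive pole order by one, and maps $\sigma^jP_a$ onto $\sigma^{j-1}P_a$ for $j\ge1$. A subalgebra which properly contains $P_a$ contains an element with a simple pole. By simplicity it then contains $\sigma^{-1}P_a$, so it is unbounded.
\end{proof}

Let $\Sigma_\pm$ be the set of points $p\ne o$ at which $G_\pm$ is unbounded.

\begin{lem}\label{tangent}
All of $\A$ is tangent at each point of $\Sigma_+\cup\Sigma_-$.
\end{lem}
\begin{proof}
Let $p\in\Sigma_+$. The algebra $G_+$ is the union of the bounded $\F_0$-stable spaces $(\F_0+\F_+(k))\cap\fs$. So $\F_0$ is tangent, by Lemma \ref{flat}.

Suppose that $\xi\in H_+$ is not tangent, and let $P=P_\xi$. Elements of $\fs$ are tangent, so $\Lambda_+=\Lambda+\Kbar v$ for some $v$, which we take to be zero if $\Lambda_+=\Lambda$. Then $U+\Kbar v$ is a bounded subalgebra containing $\xi U$. We claim that it lies in $P$.

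If $U\not\subset P$, then $\xi$ raises the largest pole order in $U$, so $v\notin U+P$. Then $U\cap P$ is $\xi$-stable and hence equals $P$, contradicting the maximality of $P$. So $U\subset P$. If $\xi U\not\subset U$, then $v\in U+\xi U\subset P$. Otherwise $U=P$, and $v\in P$ by maximality. This proves the claim.

Let $\Lambda'$ be the smallest $\xi$-stable subalgebra containing $\Lambda_+$. By the claim, it is bounded. If $v=0$, then $\Lambda'=\Lambda$ is normalized by $\F_0+H_+$. If $v\ne0$, then $\F_0+H_+=\F_0+\Lambda_++\Kbar\xi$. In this case $\{x\in\Lambda':[\F_0,x]\subset\Lambda'\}$ is a $\xi$-stable subalgebra containing $\Lambda_+$, so again $\F_0+H_+$ normalizes $\Lambda'$. Thus $G_+$ normalizes a bounded open subspace of $\fs_p$, and so it is bounded. This contradiction shows that $H_+$ is tangent.

If $p\in\Sigma_-$ as well, then $H_-$ is tangent by symmetry. If not, the $H_-$-stable spaces $(\F_0+\F_-+\F_+(k))\cap\fs$ are bounded while their union is not. Then $H_-$ is tangent by Lemma \ref{flat}.
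\end{proof}

\begin{prop}\label{iso}
$\Gamma$ acts trivially on $Q$.
\end{prop}
\begin{proof}
We first show that $\Sigma_+\not\subset\Sigma_-$. Let $\tilde\Lambda=\calO(C-o)\Lambda$, a projective module. There is a nonzero $c\in Z$ with $c\operatorname{End}(\tilde\Lambda)\subset\calA$. Since $G_-$ is an $\calA$-module containing $\Lambda$, it contains $c\,\calO(C-o-\Sigma_-)\tilde\Lambda$. The six generators of $\A$ preserve the localizations of $\tilde\Lambda$ at all but finitely many points, so the poles of $G_\pm$ lie in a finite set. If $\Sigma_+\subset\Sigma_-$, it follows that $G_+$ is finite-dimensional modulo $G_-$. Then $\A_+^0+\ker\rho$ has finite codimension. By Lemma \ref{codim} the image $\F_+$ is finite-dimensional, contrary to Propositions \ref{normal} and \ref{kernel}.

By symmetry, $\Sigma_+\cup\Sigma_-$ has at least two points. By Lemma \ref{flat}, the generators of $\A$ preserve every local ring of $C$, and hence so does $\A$. An element of $\Gamma$ therefore acts on $Q$ as a regular vector field on $C$. It vanishes at $o$ and, by Lemma \ref{tangent}, at two other points. So it is zero.
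\end{proof}

\subsection*{The Lax pair}
\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $u\in Q$ be a local coordinate at $o$. Each element of $Q$ is algebraic over $K(u)$, so its Laurent series in $u$ converges near a generic point of $\B$. The frame fields $a$ thus give vector fields $v_a+a(u)\di_u$ on a neighborhood of $\B\times\{0\}$, tangent to $u=0$. By Proposition \ref{iso}, they span an integrable distribution. Let $\lam$ be a first integral which vanishes simply on $u=0$.

Choose a $Q$-basis of $\fs$. Near a generic point of $\B$ and a small generic value of $\lam$, a holomorphic change of basis gives it the structure constants of $\fsl_2$ or $\fsl_3$. Each $a\in\A$ then acts as
\begin{equation}\label{operator}
v_a+\ad A_a(\lam).
\end{equation}
After a further gauge transformation along the fibers of $\pi_i$, we have $A_{X_i}=0$. If $\xi\in H_\pm$ projects to $\M_i$, then $[X_i,\xi]\in KX_i$, so $A_\xi$ is a function on $\M_i$. Choose a 1-form $A_\lam$ on $\M_i$ with these values on the contact planes. By \eqref{planes}, its curvature vanishes on any pair of vectors from the two different characteristic planes. This says that the curvature lies in $\I_i$.

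If the parameter were removable, then in some gauge $A_a$ would be independent of $\lam$ for all $a\in\A_0^0$. An algebraic function is determined by its values on an open set, so $\rho(\A_0^0)$ would have dimension at most $6+n$. But $\rho(\A_0^0)\cong\A_0^0/N_0$ is infinite-dimensional.
\end{proof}

\section{The B\"acklund parameter}\label{paramsec}
Now suppose that the type is $A_1^{(1)}$. Write $\Lhat=\fsl_2(K((t)))$, with standard basis $e,h,f$, so that $f_1=f$ and $f_2=e/t$. Choose a $Q$-basis of $\fs$ congruent to $e,h,f$ modulo $t$. Correct it by a holomorphic change of basis, equal to the identity at $\lam=0$, so that the structure constants are standard. Then \eqref{operator} holds on a disc about $\lam=0$, with poles only at the center.

The elements of $\Lhat$ of order $\ge0$ form the algebra $\mathfrak b$ of regular series with upper triangular constant term. By \S\ref{loopsec}:
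\begin{itemize}
\item $A_a\in\mathfrak b$ for $a\in H_\pm$;
\item $A_{X_1}$ and $A_{X_2}$ are nonzero multiples of $f$ and $e/\lam$ modulo $\mathfrak b$;
\item $a\mapsto A_a$ maps $\F_0$ bijectively onto the Laurent series modulo $\mathfrak b$.
\end{itemize}

We will move the distinguished point from $\lam=0$ to $\lam=\mu$. Let $\scP$ be a neighborhood of $\B\times\{0\}$ in $\B\times\C$, with coordinate $\mu$ on the second factor. Extend scalars to the meromorphic functions on $\scP$. With $\phi$ and $k$ as in the proof of Proposition \ref{curve}, set
$$\psi=1-\phi(\lam)/\phi(\mu),\qquad \calR=\langle\di_\mu\rangle+\F_0+\Lambda[\psi^{-1}].$$
The function $\lam^k\psi$ is holomorphic, vanishes on $\lam=\mu$, and equals $\lam^k$ when $\mu=0$. Let $q(\lam)$ be its Weierstrass polynomial, which has degree $k$.

\begin{lem}\label{birkhoff}
\begin{enumerate}
\item[(i)] $\calR$ is a Lie algebra, and $[\calR,H_\pm]\subset\calR+H_\pm$.
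\item[(ii)] The elements of $\calR$ with no pole in the disc are spanned by $\di_\mu$ and $X_1$.
\item[(iii)] For each $y\in\fsl_2$ there is an $r_y\in\F_0+\Lambda[\psi^{-1}]$ whose polar part in the disc is $y/(\lam-\mu)$. It depends holomorphically on $\mu$, and lies in $\F_0$ when $\mu=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\F_0$ and $\di_\mu$ preserve $\Lambda$ and $Z$, the space $\calR$ is a Lie algebra. By \eqref{leibniz}, $H_\pm$ maps $\Lambda[\psi^{-1}]$ into $\Lambda_\pm[\psi^{-1}]$. On the finite-dimensional space $\Lambda_\pm/\Lambda$, the operator $\psi$ is invertible, because it is the identity when $\mu=0$. So $\Lambda_\pm[\psi^{-1}]=\Lambda_\pm+\Lambda[\psi^{-1}]$, which proves (i).

Fix a large $N$, and let $\gamma$ range over the elements of $\Lambda$ with poles of order at most $N$. The series $\lam^N\gamma$ span $\fsl_2[\lam]/(\lam^k)$. So for small $\mu$ they span $\fsl_2[\lam]/(q)$, with holomorphic coefficients. Since $\Lambda/\psi\Lambda$ also has dimension $3k$, an element of $\Lambda$ which vanishes modulo $q$ is divisible by $\psi$. Hence an element of $\calR$ with no poles lies in $\langle\di_\mu\rangle+\F_0$, and (ii) follows.

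For (iii), choose $\gamma$ with $\lam^N\gamma\equiv\lam^N\psi y/(\lam-\mu)$ modulo $q$. Then $\gamma/\psi-y/(\lam-\mu)$ is $\lam^{k-N}$ times a holomorphic function. To obtain $r_y$, subtract from $\gamma/\psi$ an element of $\F_0$ with this polar part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\calO_1$ be the Lie algebra of operators $v+\ad A$, where $v$ is a vector field on $\scP$ and $A$ has no pole in the disc. Let $\calO_2$ be its conjugate by $(\lam-\mu)^{-h/2}$. Explicitly, $\calO_2$ consists of the operators for which
$$A=-\frac{v(\mu)\,h}{2(\lam-\mu)}+\frac{a\,e}{\lam-\mu}+b\,h+(\lam-\mu)\,c\,f,$$
with $a,b,c$ regular in the disc.

For small $\mu$, the coefficient of $f$ in $A_{X_1}(\mu)$ is nonzero. So, by adding multiples of $X_1$, we may remove the coefficient of $f$ at $\lam=\mu$ from $r_e$, from $\di_\mu-\frac12r_h$, and from the elements of $H_\pm$. Call the results $X_2'$, $W$ and $H_\pm'$. When $\mu=0$, $X_2'$ is a nonzero multiple of $X_2$, and $H'_\pm=H_\pm$. By Lemma \ref{birkhoff}(ii),
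$$V_1:=\calR\cap\calO_1=\langle X_1,\di_\mu\rangle,\qquad V_2:=\calR\cap\calO_2=\langle X_2',W\rangle.$$
Since $H'_\pm\subset\calO_1\cap\calO_2$, we have $(\calR+H_\pm)\cap\calO_i=V_i+H'_\pm$. Lemma \ref{birkhoff}(i) and \eqref{planes} now give
$$[V_i,V_i]\subset V_i,\qquad [V_i,H'_\pm]\subset V_i+H'_\pm,\qquad [H'_+,H'_-]\subset H'_++H'_-.$$

Take anchors. Each $V_i$ gives an integrable plane field on $\scP$, transverse to the slices, and $H'_\pm$ descend to its leaf space. The slice $\mu=0$ identifies this leaf space with $\M_i$, and the images of $H'_\pm$ with the characteristic planes of $\I_i$. On every nearby slice, $X_1$, $X_2'$ and $H'_\pm$ satisfy \eqref{planes} and the open condition \eqref{open}. So every such slice is a \BT/ between $\I_1$ and $\I_2$.

Finally, $[X_1,X_2']\in\calR$ has a simple pole at $\lam=\mu$. Its residue is a nonzero multiple of $h$ plus a multiple of $e$. By Lemma \ref{birkhoff}(ii),
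\begin{equation}\label{bracket}
W-\di_\mu\equiv\kappa\,[X_1,X_2']\mod X_1,X_2',\qquad \kappa\ne0.
\end{equation}
Since $\B$ is not holonomic, the plane fields $V_1$ and $V_2$ have zero intersection at a generic point. So $\scP$ is immersed in $\M_1\times\M_2$.
\end{proof}

\begin{cor}\label{BD}
For the family constructed above, the invariants of \cite[\S2]{CI1} satisfy
$$[-D_2\ \ D_1\ \ D_4\ \ {-D_3}]=c\,[B_1\ \ B_2\ \ B_3\ \ B_4]$$
for a nonzero function $c$. In particular, each $D$-vector is perpendicular to the corresponding $B$-vector.
\end{cor}
\begin{proof}
Let $\di_\zeta,\di_1,\dots,\di_4$ be dual to the forms $\zeta,\omega^1,\dots,\omega^4$ in the coframe of \cite{CI1}. Modulo $X_1,X_2'$, the fibers of $\pi_1$ and $\pi_2$ are spanned by $\di_\zeta-D_4\di_3+D_3\di_4$ and $\di_\zeta-D_2\di_1+D_1\di_2$ respectively, and $[X_1,X_2']$ is a nonzero multiple of $\sum B_i\di_i$. Now apply \eqref{bracket}.
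\end{proof}

As a check, the invariants computed in \cite{CI1} for surfaces with $K=-1$ satisfy this relation with $c=-4\sin^3\psi$, where $\psi$ now denotes the angle between the normals.

\section*{Concluding Remarks}
Theorem \ref{main} describes the structure of non-elementary \BT/s, but it does not list them. Several questions are not settled here.
\begin{itemize}
\item Does type $A_2^{(2)}$ occur for \MA/ systems? Our argument allows it, but we have not constructed an example.
\item Suppose that a transformation between systems which are not Darboux semi-integrable is linear in one direction. Must it be holonomic or a symmetry reduction? The results of \S\ref{growthsec} do not use the elements $e_i$, so they apply to any counterexample.
\item What happens for transformations whose fibers have dimension greater than one? Our proofs use both that $H_0$ has rank two and that $\g_0$ is diagonal.
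\end{itemize}

\end{document}
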